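# Holographic dissociation barrier and thermal width of a $q\bar q$ pair in a background with broken conformal invariance and finite chemical potential

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the dissociation of a $q\bar q$ string in the soft-wall deformed AdS–Reissner–Nordström background, with deformation parameter $C$, chemical potential $\mu$ and temperature $T$. The usual fluctuation formula for the imaginary potential depends on the choice of radial coordinate, so we work with the full Nambu–Goto action instead. For $C\le\pi T$ and arbitrary $\mu$, rapidity and orientation, we obtain the exact energy barrier $E_b$ that protects the bound string. We prove that it increases strictly with $C$ and decreases strictly with $\mu$, rapidity and separation. For a pair at rest with $\mu\le3\pi T/\sqrt2$, we prove that no time-dependent Euclidean world-sheet offers a lower pass to dissociation. The semiclassical width is therefore of order $e^{-E_b/T}$. It falls with $C$ and rises with $\mu$, opposite to the trends inferred from the fluctuation formula. In the same range the instability rate of every static string is below $2\pi T$. This bound fails as soon as $C$ exceeds the horizon radius.

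## 1 Introduction

The gauge/gravity duality represents a heavy $q\bar q$ pair by a string hanging from the boundary [1]. In a plasma, a U-shaped string exists only below a screening length, which depends on the velocity and orientation of the pair [2]. Below this length one finds a short stable string and a long unstable one [3]. The effects of nonconformality and density on these strings have been studied numerically in many models [4], most recently in [5].

The width of the bound state is less well understood. Noronha and Dumitru proposed a formula for $\mathrm{Im}\,V_{q\bar q}$ based on long-wavelength world-sheet fluctuations [6], and it was extended to moving pairs in [7]. Saha and Gangopadhyay [8] applied it to the soft-wall model, for pairs parallel and perpendicular to the boost. From numerical plots they concluded that $C$ increases the thermal width and that $\mu$ suppresses it. Other saddles of the real-time Wilson loop give an imaginary part above a critical separation [9,10]. Our subject is the lifetime of the U-shaped string itself.

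The closest earlier work concerns the long string. Hashimoto, Murata and Tanahashi [11] noted that it separates connected from broken configurations, and suggested that it controls string breaking. They studied its instability numerically and in a rectangular approximation, and compared it with the chaos bound $2\pi T$ [12]. Colangelo, De Fazio and Losacco [13] extended this to finite density and to a warp factor of the opposite sign. Widths that are exponentially small in $\sqrt\lambda$ were found for D7-brane mesons by Faulkner and Liu [14].

In this paper we determine the barrier exactly, among all string shapes and at every orientation, and prove how it depends on the parameters. For a pair at rest we then show that it is also the lowest barrier among all Euclidean world-sheets. This excludes faster decay by tunnelling and fixes the exponent of the width. To our knowledge these statements are new, as is the proof of the $2\pi T$ bound for the exact strings.

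Section 2 introduces the geometry. Section 3 derives the barrier and its monotonicity, and section 4 records a consequence for jet quenching. Section 5 treats the imaginary part, and section 6 concludes. Two algebraic estimates are proved in the appendix.

## 2 Soft-wall dual geometry model

With $z=1/r$ and unit AdS radius, the background of [8] reads

$$ds^2=W\Big[-f\,dt^2+d\vec x^{\,2}+\frac{dz^2}{f}\Big],\qquad W=\frac{e^{C^2z^2}}{z^2},\qquad f=1-(1+y)u^2+yu^3 . \tag{1}$$

Here $u=z^2/z_h^2$, and $y=Q^2\in[0,2)$ is the squared charge. The string tension is $\sqrt\lambda/2\pi$, and

$$\pi Tz_h=1-\frac y2,\qquad \frac{\mu}{T}=\frac{\pi\sqrt{3y}}{1-y/2}. \tag{2}$$

We shall use the functions

$$S=4+4y-6yu>0,\qquad g=-f'=\frac{u^2S}{z},\qquad w=-\frac{W'}{W}=\frac2z-2C^2z .$$

Unless stated otherwise we assume

$$Cz_h\le1, \tag{3}$$

so that $W$ decreases towards the horizon. By (2), this holds for every $\mu$ if $C\le\pi T$. It covers the whole window $C/T\le2.5$ used in [8].

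We boost along $x_1$ with rapidity $\beta\geq 0$ to the rest frame of the pair. Let $\zeta=\partial_t$ in this frame. Then $\zeta^2=-WF$, with $F=f\cosh^2\beta-\sinh^2\beta$. For a stationary string with spatial tangent $X'$, the Nambu–Goto integrand is $\sqrt{(\zeta\cdot X')^2-\zeta^2X'^2}$. This is the line element of

$$dl^2=a^2dx_1^2+b^2\,(dx_2^2+dx_3^2+d\sigma^2),\qquad a=W\sqrt f,\quad b=W\sqrt F,\quad \sigma=\int_0^z\frac{dz}{\sqrt f}. \tag{4}$$

We call $\sigma$ the depth. The metric (4) is defined for $\sigma<\sigma_c$, where $F(\sigma_c)=0$. The functions $a$ and $b$ have negative derivatives, and $b/a$ is nonincreasing. We hold the quarks fixed at $z=\epsilon$, subtract $2/\epsilon$ from all lengths, and let $\epsilon\to0$ at the end.

The length (4) also bounds the energy of a string in arbitrary motion. Let $n=X'/|X'|$ on a slice of constant $t$, and let $U$ be the unit timelike world-sheet vector orthogonal to $n$. The conserved energy is the tension times $\int|\zeta\cdot U|\,|X'|$. If $\zeta_\perp$ is the part of $\zeta$ normal to the world-sheet, then $(\zeta\cdot U)^2=-\zeta^2+(\zeta\cdot n)^2+\zeta_\perp^2$. Hence

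$$E=\frac{\sqrt\lambda}{2\pi}\int\sqrt{dl^2+\zeta_\perp^2\,|dX|^2}\ \ge\ \frac{\sqrt\lambda}{2\pi}\int dl . \tag{5}$$

Equality holds when the string is momentarily at rest.

## 3 Screening length and the dissociation barrier

### 3.1 $q\bar q$ pair at an arbitrary angle to the boost direction

Let the separation be $(L_1,L_3)=L(\cos\theta,\sin\theta)$, with $0\le\theta\le\pi/2$. We first find the least length $\Phi(s)$ of a curve that joins the quarks and has maximal depth exactly $s$.

For $\sigma<s$ put $\hat a=a(s)/a(\sigma)$ and $\hat b=b(s)/b(\sigma)$, so that $\hat b\le\hat a<1$. For a point $(k_1,k_3)=k(\cos\alpha,\sin\alpha)$ of the unit disc, put

$$\Delta=1-k_1^2\hat a^2-k_3^2\hat b^2 .$$

The Cauchy–Schwarz inequality gives

$$dl\ge a(s)k_1\,dx_1+b(s)k_3\,dx_3+b\sqrt\Delta\,|d\sigma| . \tag{6}$$

The curve crosses every depth below $s$ at least twice. Its length is therefore at least

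$$H=a(s)k_1L_1+b(s)k_3L_3+2\int_0^sb\sqrt\Delta\,d\sigma .$$

Equality in (6) defines two geodesic legs. Their total displacements in $x_1$ and $x_3$ are

$$X=2k_1\int_0^s\frac ba\,\frac{\hat a\,d\sigma}{\sqrt\Delta},\qquad Y=2k_3\int_0^s\frac{\hat b\,d\sigma}{\sqrt\Delta}. \tag{7}$$

These integrals converge also at $k=1$.

The function $H$ is strictly concave on the disc. It has a unique maximum, which lies in the first quadrant. At the maximum,

$$\nabla_kH=\big(a(s)(L_1-X),\ b(s)(L_3-Y)\big)=\Lambda\,(k_1,k_3), \tag{8}$$

where $\Lambda\ge0$, and $\Lambda=0$ if $k<1$.

If $k<1$, the two legs join the quarks and meet at a kink. If $k=1$, they are tangent to the level $\sigma=s$, and a straight segment of length $\Lambda$ at that level closes the gap. In both cases (6) is saturated everywhere, so $\Phi(s)=\max H$. Since the maximizer is unique, we may differentiate at fixed $(k_1,k_3)$:

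$$\Phi'(s)=2b\sqrt{1-k^2}+\Lambda\Big(k_1^2\,\frac{a_\sigma}{a}+k_3^2\,\frac{b_\sigma}{b}\Big)\Big|_{\sigma=s}. \tag{9}$$

Both $X$ and $Y$ increase with $k$. Writing $\Delta=1-k^2\hat a^2+k^2(\hat a^2-\hat b^2)\sin^2\alpha$ shows that $X$ decreases with $\alpha$ and $Y$ increases with $\alpha$. This gives an ordering property.

**(O)** *If $(\tilde k,\tilde\alpha)$ and $(k,\alpha)$ are distinct points of the quadrant with $\tilde k\ge k$, then at least one of $X,Y$ is strictly larger at $(\tilde k,\tilde\alpha)$.*

Indeed, one uses $X$ if $\tilde\alpha<\alpha$, $Y$ if $\tilde\alpha>\alpha$, and whichever is nonzero if $\tilde\alpha=\alpha$.

On $k=1$ there is exactly one $\alpha$ for which $(X,Y)$ points in the direction $\theta$. Let $\ell_\theta(s)$ be the length of this vector. It is the separation of the smooth stationary string with turning point $s$, and it vanishes as $s\to0$. The screening length is $L_s=\sup_s\ell_\theta(s)$.

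By (8) and (O), the cases $k<1$, $(k,\Lambda)=(1,0)$ and $\Lambda>0$ correspond to $\ell_\theta>L$, $\ell_\theta=L$ and $\ell_\theta<L$, respectively. Thus $\Phi'$ has the sign of $\ell_\theta-L$.

Call a maximal interval $(s_1,s_2)$ on which $\ell_\theta>L$ a *well*. Wells exist exactly when $L<L_s$. The end $s_1$ is a stationary string, the short string. The end $s_2$ is either the long string or, as happens for short pairs parallel to the boost, the surface $\sigma_c$. If $\ell_\theta$ has a single maximum there is only one well, but we do not assume this.

**Result 1.** *The energy above the short string that is needed to cross the well is exactly*

$$E_b=\frac{\sqrt\lambda}{2\pi}\big[\Phi(s_2)-\Phi(s_1)\big]=\frac{\sqrt\lambda}{\pi}\int_{s_1}^{s_2}b(s)\sqrt{1-k(s)^2}\;ds . \tag{10}$$

*A string that starts above depth $s_2$ with less energy never reaches that depth under the nonlinear classical evolution.*

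To see this, apply (5) at the first time the string reaches $s_2$. Its conserved energy must be at least $\sqrt\lambda\,\Phi(s_2)/2\pi$. Conversely, the minimizing curves for $s_1\le s\le s_2$ form a continuous path that never exceeds this energy. The integral in (10) follows from (9).

### 3.2 Effects of nonconformality, rapidity and chemical potential

**Result 2.** *Fix $T$ and $\theta$, and let the parameters obey (3). If $C$ is increased, or any of $\mu$, $\beta$, $L$ is decreased, then each well is contained in a new well with strictly larger $E_b$.*

We compare two backgrounds at equal depth $\sigma$, marking the new one with a tilde. Suppose that $\tilde\sigma_c\ge\sigma_c$ and that

$$\frac{\tilde a}{a}\ \text{ and }\ \frac{\tilde b/\tilde a}{b/a}\ \text{ are nondecreasing and equal 1 at }\sigma=0,\qquad \tilde b>b\ \text{ for }\sigma>0. \tag{11}$$

Then $\hat a$, $\hat b$ and $b/a$ do not decrease. By (7), $\tilde X\ge X$ and $\tilde Y\ge Y$ at every $(k,\alpha)$.

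Take $s$ in the old well, so that $(X,Y)=(L_1,L_3)$ at the old maximizer. Suppose the new maximizer had $\tilde k>k$. Then (O) would give $\tilde X>L_1$ or $\tilde Y>L_3$ there, contradicting (8). Hence $\tilde k(s)\le k(s)<1$. The old well lies inside a new one, and (10) gives

$$\tilde E_b\ \ge\ \frac{\tilde b(s_1)}{b(s_1)}\,E_b\ >\ E_b . \tag{12}$$

If only $L$ is decreased, (O) and (8) give $\tilde k<k$ directly. It remains to check (11) for the other three parameters.

* **Nonconformality.** The depth $\sigma(z)$ is independent of $C$, and $\tilde a/a=\tilde b/b=e^{(\tilde C^2-C^2)z^2}$.
* **Rapidity.** Neither $\sigma(z)$ nor $a$ depends on $\beta$. For $\beta>0$, the function $\partial_\beta\ln(b/a)=-\sinh\beta\cosh\beta\,(1-f)/F$ is negative and decreasing in $\sigma$. Also $\sigma_c$ decreases with $\beta$.
* **Chemical potential.** Appendix A.1 shows that $\sigma_c$ decreases with $y$. It also shows that, at fixed $T$ and $\sigma$, both $\partial_y\ln a$ and $\partial_y\ln f$ vanish at $\sigma=0$ and decrease strictly with $\sigma$. With $v=\tanh\beta$,
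$$\partial_y\ln\frac ba=\frac{v^2}{2(f-v^2)}\,\partial_y\ln f ,$$
which is then nonpositive and nonincreasing.

Integrating over the parameter gives (11) in each case. This proves Result 2.

### 3.3 Analysis and observations

Since wells exist exactly for $L<L_s$, the screening length moves in the same direction as $E_b$ when $C$, $\mu$ or $\beta$ is varied. This establishes at every angle the trends plotted in [8] for two angles.

For a pair at rest we can also treat complete dissociation, however many wells there are. The barrier between the longest-lived string and the horizon is

$$E_*=\frac{\sqrt\lambda}{2\pi}\max_{s\le s'}\big[\Phi(s')-\Phi(s)\big], \tag{13}$$

which equals $E_b$ when there is one well.

Here $a=b$, and we may take $\theta=0$. By (9), $\Phi'/a$ equals $2\sqrt{1-k^2}$ inside the wells and $(a_\sigma/a)(L-X)$ outside them. Under (11), both expressions can only increase. Hence $\tilde\Phi'\ge R\,\Phi'$, where $R=\tilde a/a>1$ is nondecreasing. For the maximizing pair in (13), $\Phi(t)\le\Phi(s')$ on $[s,s']$, and therefore

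$$\int_s^{s'}R\,\Phi'\,dt=R(s)\big[\Phi(s')-\Phi(s)\big]+\int_s^{s'}R'(t)\big[\Phi(s')-\Phi(t)\big]dt\ \ge\ R(s)\big[\Phi(s')-\Phi(s)\big].$$

So for $L<L_s$, $E_*$ also increases strictly with $C$ and decreases strictly with $\mu$.

## 4 Jet quenching parameter

The same estimates prove the numerical observation of [8] on jet quenching. Using $f$ as the integration variable, the expression obtained there reads

$$q_m=\frac{\sqrt\lambda}{\pi}\Big[\int_0^1\frac{df}{W\,g\,\sqrt{f(1-f)}}\Big]^{-1}.$$

It increases with $C$ because $W$ does. Appendix A.1 shows that $\partial_yz=-\eta$ at fixed $T$ and $f$, with $\eta>0$ and $\eta'>0$. Since $g^{-1}=-\partial z/\partial f$, it follows that $\partial_y\ln(Wg)=w\eta+\eta'>0$. Thus $q_m$ increases strictly with $\mu$ throughout the range (3).

## 5 Imaginary part of the $q\bar q$ potential

### 5.1 Small fluctuations of the world-sheet

For a Lagrangian $\sqrt{\mathcal A(r)+\mathcal B(r)\,r'^2}$, the formula used in [6,8] is

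$$\mathrm{Im}\,V_{q\bar q}=-\frac{\sqrt{\lambda\mathcal B}}{2\sqrt2}\Big(\frac{\mathcal A'}{2\mathcal A''}-\frac{\mathcal A}{\mathcal A'}\Big). \tag{14}$$

It is evaluated at the turning point $r_t$, and applies when the bracket is positive.

Change the radial coordinate so that $dr/d\tilde r=1$ and $d^2r/d\tilde r^2=\chi$ at $r_t$. This leaves $\mathcal A$, $\mathcal A'$ and $\mathcal B$ unchanged there, but replaces $\mathcal A''$ by $\mathcal A''+\chi\mathcal A'$. For one and the same string, (14) can therefore be made zero or any negative number.

Ordinary coordinates already disagree. For $C=\mu=\beta=0$, the result is nonzero when $r_t^4<3r_h^4$ if one uses $r$. It is nonzero when $r_t^4<\frac53r_h^4$ if one uses $1/r$, and for all $r_t$ if one uses $r^2$.

The exact quadratic problem gives a definite answer. Suppose $\ell_\theta\le L$ just to the left of $s_1$, as is always true for the first well. Then $s_1$ is a local minimum of $\Phi$, so the short string locally minimizes the length.

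By (5), its conserved quadratic energy is the sum of a nonnegative Hessian and a positive kinetic term. An exponentially growing mode would have zero conserved energy, hence zero normal velocity, which is impossible. All frequencies are therefore real, at every angle and rapidity. These fluctuations produce no imaginary part at one loop.

### 5.2 Euclidean world-sheets

We now set $\beta=0$. In the semiclassical theory of metastability [15], the decay rate and the imaginary part of the free energy are both proportional to $e^{-\Delta S}$. Here $\Delta S$ is the height of the lowest pass of the Euclidean action between the metastable state and its decay products. We adopt this standard prescription, which assumes that the string is in thermal equilibrium.

The static long string gives one pass. A time-dependent bounce could give a lower one, even when the static saddle has no time-dependent negative mode [16]. We now exclude this.

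The Euclidean world-sheets end on two thermal circles at $x=\pm L/2$. The $(\tau,z)$ plane is a disc, the cigar, with the horizon at its centre. The dissociated state consists of two copies of this disc.

We allow piecewise smooth world-sheets of any topology and any dependence on $\tau$. A deformation is called continuous if the enclosed region changes continuously in volume. In particular, necks may pinch off.

**Result 3.** *Let $Cz_h\le1$ and $\mu\le3\pi T/\sqrt2$. Along every continuous deformation from the short string of depth $s_1$ to the two discs, the supremum of the Euclidean action is at least*

$$\frac{\sqrt\lambda}{2\pi T}\,\max_{s\ge s_1}\Phi(s). \tag{15}$$

*A deformation through static world-sheets attains this value.*

The static minimizers of section 3.1 give the last statement. We prove the lower bound by Schwarz symmetrization. Define

$$\rho=\int_z^{z_h}W\,dz,\qquad A(\rho)=a^2=W^2f,\qquad W_h=W(z_h).$$

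The area form of the cigar is $d\rho\,d\tau$. Static strings are geodesics of $A\,dx^2+d\rho^2$, and $A_\rho(0)=4\pi TW_h$. By (2), the condition on $\mu$ means $y\le2/3$. Appendix A.2 shows that in this range

$$A_{\rho\rho\rho}>0 . \tag{16}$$

**Step 1: an isoperimetric inequality.** Let $\Omega$ be a bounded region of the cigar with area $\bar\rho/T$. Let $P$ be its perimeter measured in $W$ times the cigar metric. We claim that

$$P\ge a(\bar\rho)/T. \tag{17}$$

Because $W\ge W_h$, the metric that measures $P$ satisfies

$$A\,d\tau^2+\frac{W^2}{A}\,d\rho^2\ \ge\ A\,d\tau^2+\frac{W_h^2}{A}\,d\rho^2 .$$

The metric on the right is smooth at $\rho=0$, since $\tau$ has period $1/T$. Its area form is $W_h\,d\rho\,d\tau$. Its Gauss curvature is $-A_{\rho\rho}/2W_h^2$, which decreases outwards by (16).

Near the cutoff $A_{\rho\rho}>0$. Beyond the cutoff we continue $A$ smoothly, with $A_{\rho\rho}$ nondecreasing and eventually constant. This makes the metric complete.

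We now use the theorem of Morgan, Hutchings and Howards [17]. In a plane with a smooth, complete, rotationally symmetric metric of nonincreasing Gauss curvature, the least perimeter enclosing a given area is attained by one or two circles of revolution. These bound a disc, the complement of a disc, or an annulus.

Our plane has infinite area, which excludes the complement. Its circles grow outwards, so an annulus has more perimeter than the disc of equal area. The centred disc is therefore optimal, and (17) follows.

**Step 2: symmetrization.** Project the world-sheet along the two transverse spatial directions, and retract $x$ onto $[-L/2,L/2]$. Neither operation increases area.

For almost every $x$, the slice at $x$ consists of closed curves in the cigar. Counted modulo 2, they enclose a region $\Omega_x$. Write its area as $\bar\rho(x)/T$. For $|x|>L/2$, take $\Omega_x$ to be the whole cut-off cigar.

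Let $d\ell$ be cigar length along a slice, and let $V$ be the normal displacement of the slice per unit $x$. For any angle $\psi(x)\in[0,\pi/2]$, the area element obeys

$$\sqrt{W+V^2}\,d\ell\,dx\ \ge\ \big(\sqrt W\cos\psi+|V|\sin\psi\big)\,d\ell\,dx .$$

The first term is bounded below by (17). The second measures the area projected on the cigar. The projection of the part between two slices covers the symmetric difference of their regions, so its area is at least $|d\bar\rho|/T$. Optimizing $\psi$ gives

$$\text{Area}\ \ge\ \frac1T\int\sqrt{A(\bar\rho)\,dx^2+d\bar\rho^{\,2}}\ \equiv\ \frac{\mathcal L[\bar\rho]}{T}. \tag{18}$$

Jumps of $\bar\rho$, including those at the ends, count as vertical segments. Thus every world-sheet has at least the area of the static one with profile $\bar\rho(x)$.

**Step 3: crossing the barrier.** A continuous deformation gives profiles $\bar\rho_t$ that are continuous in $L^1$. Fix a depth $s_*$ strictly between $s_1$ and the horizon, and let $\rho_*$ be the corresponding value of $\rho$.

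If $\operatorname{ess\,inf}\bar\rho\le\rho_*$, the profile $\max(\bar\rho,\rho_*)$ has maximal depth exactly $s_*$. Hence

$$\mathcal L[\bar\rho]\ \ge\ \Phi(s_*)-a(s_*)\,\big|\{x:\bar\rho(x)<\rho_*\}\big| . \tag{19}$$

Let $t_*$ be the infimum of those $t$ for which $\operatorname{ess\,inf}\bar\rho_t<\rho_*$. By continuity, $\bar\rho_{t_*}\ge\rho_*$ almost everywhere. There are two cases.

* If $\operatorname{ess\,inf}\bar\rho_{t_*}=\rho_*$, then (19) gives $\mathcal L\ge\Phi(s_*)$ at $t_*$.
* Otherwise, (19) applies along a sequence $t_n\downarrow t_*$. Its last term tends to zero by $L^1$ convergence.

In both cases $\sup_t\mathcal L\ge\Phi(s_*)$. Since $s_*$ was arbitrary, (18) proves Result 3.

### 5.3 Instability rate of the long string

**Result 4.** *Under the assumptions of Result 3, every growing mode $e^{\omega t}$ of a static string with turning point $z_t$ satisfies*

$$\omega\le2\pi T\,\frac{W(z_h)}{W(z_t)}<2\pi T. \tag{20}$$

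*If $Cz_h>1$, then for every $\mu$ there are static strings with $\omega>2\pi T$.*

Displacements transverse to the plane of the string increase its length, so they are stable. Let $\xi$ be the in-plane normal displacement, measured in the metric (4). The action is proportional to $-\int dt\,dl\,\sqrt{1-W^2\dot\xi^2/A^2}$.

The second variation of length is $\int(\xi_l^2-K\xi^2)\,dl$, where

$$K=-\frac{a_{\rho\rho}}{a}=\frac{J}{A^2},\qquad J=\tfrac14A_\rho^2-\tfrac12AA_{\rho\rho}.$$

The largest growth rate is therefore

$$\omega^2=\sup_\xi\ \frac{\int\big(JA^{-2}\xi^2-\xi_l^2\big)\,dl}{\int W^2A^{-2}\xi^2\,dl}. \tag{21}$$

Now $J(0)=(2\pi TW_h)^2$, and $J_\rho=-\frac12AA_{\rho\rho\rho}\le0$ by (16). Also $W\ge W(z_t)>W_h$ along the string. This proves (20).

Suppose instead that $Cz_h>1$, so that $W_\rho(0)<0$. Since $J-J(0)=O(\rho^2)$, there are constants $c_0,\rho_0>0$ such that

$$\frac{J-(2\pi TW)^2}{A^2}\ge\frac{c_0}{\rho}\qquad\text{for }0<\rho<\rho_0 . \tag{22}$$

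Strings with arbitrarily small turning point $\rho_t$ exist, because $a$ vanishes only at the horizon and is monotone near it. Choose a fixed trial function $\xi(\rho)$ that equals 1 for $\rho<\rho_0/2$ and 0 for $\rho>\rho_0$.

Since $dl\ge|d\rho|$, the integral $\int\xi_l^2\,dl$ stays bounded as $\rho_t\to0$. The integral of $\xi^2$ times the left side of (22) grows at least like $\ln(1/\rho_t)$. So (21) exceeds $(2\pi T)^2$ for small $\rho_t$. This proves Result 4.

### 5.4 Analysis and observations

Result 3 fixes the exponent of the thermal width for the longest-lived string at rest. For $L<L_s$, $C\le\pi T$ and $\mu\le3\pi T/\sqrt2\approx6.66\,T$,

$$\ln\Gamma=-\frac{E_*}{T}+o(\sqrt\lambda), \tag{23}$$

with $E_*=E_b$ when there is one well. The same exponent governs the imaginary part of the free energy. It is negative and of order $\sqrt\lambda$, whereas (14) would make the width itself proportional to $\sqrt\lambda$.

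By section 3.3, at fixed $L$ and $T$ the width decreases with $C$ and increases with $\mu$. Both trends are opposite to those inferred for the width in [8]. They agree with the separate observation made there, based on onset distances, that $\mu$ favours dissociation and $C$ opposes it.

The threshold $Cz_h=1$ in Result 4 is sharp for $\mu\le3\pi T/\sqrt2$. At $\mu=0$ it is $C=\pi T$. Above it, the strings with $\omega>2\pi T$ acquire negative modes at the first Matsubara frequency, so they cease to be transition states. The rectangular-string estimate of [13], continued to our sign of the warp factor, crosses $2\pi T$ at the same point. There is no conflict with [12], which bounds out-of-time-order correlators and not the instability rate of a saddle.

Some restriction on $\mu/T$ is also necessary. At $y=2$ we have $T=0$ and $A\sim\rho^2$, and (27) below gives $A_{\rho\rho\rho}(0)<0$. Then $J$ is positive and of order $\rho^3$, so (22) holds again. There is thus an unstable string at $T=0$. By continuity of (21), some strings have $\omega>2\pi T$ when $y$ is close to 2.

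## 6 Conclusion

We have replaced the coordinate-dependent fluctuation formula by statements about the full Nambu–Goto action. For $C\le\pi T$, the barrier (10) is exact at every orientation, rapidity and chemical potential. It grows with nonconformality and falls with chemical potential, rapidity and separation. For a pair at rest with $\mu\le3\pi T/\sqrt2$, no Euclidean world-sheet has a lower pass, and the instability rate obeys (20).

Results 1–4 concern the classical string action, while (23) also uses the standard semiclassical prescription. We have not computed the prefactor of the width or its $1/N$ corrections, nor compared the U-shaped string with the other saddles of [9,10]. For a moving pair we have obtained the exact threshold energy but not a rate, since that pair is out of equilibrium with the plasma. We do not claim that the constant $3\pi/\sqrt2$ is optimal.

## Appendix

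### A.1 Variation of the chemical potential

By (2), $\mu$ increases with $y$ at fixed $T$, and $\partial_yu=2u/(2-y)$ at fixed $z$. Hence $\partial_yf|_z=-\nu$, where

$$\nu=\frac{u^2\big[6+3y-(2+5y)u\big]}{2-y}=g\,\eta,\qquad \eta=\frac{z}{2-y}+\frac{z(1-u)}{S}.$$

In particular, $\partial_yz|_f=-\eta$. We need two inequalities for $0<u<1$. The first follows from $S\ge4-2y$ and $1-3u>-2$:

$$\eta'=\frac1{2-y}+\frac{1-3u}{S}+\frac{12yu(1-u)}{S^2}>0. \tag{24}$$

The second is

$$\frac{\nu'}{\nu}+\frac{g}{2f}>\frac2z . \tag{25}$$

To prove it, write $y=j(1+j)$ with $0\le j<1$, and set $m=(2+5y)/(6+3y)$. Then

$$\frac{\nu^2}{z^4f}\ \propto\ \frac{u^2}{1+(1+j)u}\cdot\frac{(1-mu)^2}{(1-u)(1-ju)} .$$

The first factor increases strictly with $u$. The logarithmic derivative of the second is $\phi(1)+\phi(j)-2\phi(m)$, where $\phi(t)=t/(1-tu)$ is convex and increasing. This is nonnegative, because

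$$\frac{1+j}2-m=\frac{(1-j)^2(2+3j)}{2(6+3y)}\ge0 .$$

So $\nu^2/(z^4f)$ increases strictly, which is (25).

The variation of the depth at fixed $z$ is

$$D=\partial_y\sigma|_z=\int_0^z\frac{\nu\,dz}{2f^{3/2}}=\frac{\eta}{\sqrt f}-\int_0^z\frac{\eta'\,dz}{\sqrt f}.$$

By (24), $0<D<\eta/\sqrt f$. At fixed $f$, the depth varies by $D-\eta/\sqrt f=-\int_0^z\eta'f^{-1/2}dz<0$. Hence $\sigma_c$ decreases with $y$.

Let $h$ be the $y$-derivative of $\ln(W\sqrt f)$ at fixed $\sigma$. Since $\partial_yz|_\sigma=-\sqrt f\,D$,

$$h=-\frac{\nu}{2f}+DM,\qquad M=\sqrt f\,w+\frac{g}{2\sqrt f}.$$

It vanishes at $z=0$. Differentiating gives

$$h'=-\frac{\nu}{2f}\Big(\frac{\nu'}{\nu}+\frac g{2f}-w\Big)+DM',\qquad M'=\frac{g}{2\sqrt f}\Big(\frac{g'}g+\frac g{2f}-w\Big)+\sqrt f\,w' .$$

The expression for $h'$ is affine in $D$, so it suffices to check the two ends of the allowed interval.

* At $D=0$ it is negative, by (25) and $w\le2/z$.
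* At $D=\eta/\sqrt f$ it equals $-g\eta'/(2f)+\eta w'$. This is negative, by (24) and $w'\le0$.

Therefore $h'<0$. The argument used only $w\le2/z$ and $w'\le0$, so it also applies with $w=0$. This gives the corresponding statement for $\partial_y\ln f$.

### A.2 Proof of (16)

Use units with $z_h=1$, and set $c=C^2z_h^2\in[0,1]$. Since $\partial_\rho=-W^{-1}\partial_z$,

$$\begin{aligned}B\equiv A_{\rho\rho}&=f''-3wf'+2(w^2-w')f\\&=\frac{12}u+6yu^2-12c\big[1+(1+y)u^2-2yu^3\big]+8c^2uf .\end{aligned}\tag{26}$$

As $u$ decreases with $\rho$, we must show that

$$B_u=-\frac{12}{u^2}+12yu-24cu(1+y-3yu)+8c^2\big[1-3(1+y)u^2+4yu^3\big] \tag{27}$$

is negative for $0<u\le1$ and $0\le y\le2/3$. It is affine in $y$, so we check the two endpoints.

At $y=0$, we have $B_u\le-12+8<0$. At $y=2/3$,

$$B_u=\Big(8u-\frac{12}{u^2}\Big)+8cu(6u-5)+8c^2\Big(1-5u^2+\frac83u^3\Big).$$

The first bracket increases on $(0,1]$, and the last bracket decreases.

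* For $u\le5/6$, the three terms are at most $-10$, $0$ and $8$.
* For $u\ge5/6$, they are at most $-4$, $8c$ and $-7c^2$. The quadratic $-4+8c-7c^2$ is always negative.

This proves (16). At $y=2$ and $u=1$, (27) equals $12+72c>0$, which is the fact used in section 5.4.
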